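\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareRobustCommand{\qbinom}{\genfrac{\lbrack}{\rbrack}{0pt}{}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{Quantum interpolation and linear independence\\ of Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use interpolation by $q$-binomial coefficient polynomials to prove linear independence results for Lambert series at an arbitrary algebraic point $q$ with $0<|q|<1$. In particular, the odd $q$-zeta values $\zeta_q(3),\zeta_q(5),\ldots,\zeta_q(s)$ span a space of dimension at least $cs^{2/3}-2$ together with $1$, for an explicit $c>0$. The best earlier bounds, which go back to Krattenthaler, Rivoal and Zudilin, are of order $s^{1/2}$ and were proved for $1/q$ an integer. We obtain the same exponent for $q$-analogs of Dirichlet $L$-values and for values of the $q$-logarithm.
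\end{abstract}

\section*{Introduction}

We fix a number field $\kk\subseteq\mathbb{C}$ of degree $d$ and an element $q\in\kk$ with $0<|q|<1$. We write $h$ for the absolute logarithmic Weil height and set
\[\mu:=\log(1/|q|),\qquad \lambda:=d\,h(q)/\mu.\]
Then $\lambda\geq1$, with equality when $\kk=\mathbb{Q}$ and $1/q\in\mathbb{Z}$. The symbol $[a,b]$ denotes an interval of integers. By a \emph{weight} we mean a periodic function $\psi\colon\mathbb{Z}\to\kk$ that is not identically zero, and $p\geq1$ always denotes a period of $\psi$.

The arithmetic of Lambert series has been studied since the 1940s. Chowla~\cite{chowla} conjectured that $\sum_{n\geq1}q^n/(1-q^n)$ is irrational for every rational $q$ with $0<|q|<1$, and Erd\H{o}s~\cite{erdos} proved this when $1/q$ is a positive integer. This series is the first of the \emph{$q$-zeta values}
\[\zeta_q(k):=\sum_{n\geq1}\frac{n^{k-1}q^n}{1-q^n},\qquad k\geq1;\]
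see~\cite{zudilin} for an introduction. For even $k$ they are essentially Eisenstein series, and are transcendental by a theorem of Nesterenko~\cite{nesterenko}. For odd $k$ one expects them to be linearly independent, but much less is known. When $1/q\in\mathbb{Z}$, Krattenthaler, Rivoal and Zudilin~\cite{krz} proved the following $q$-analog of the Ball--Rivoal theorem~\cite{ballrivoal}: as $s\to\infty$ through odd integers,
\[\dim_{\mathbb{Q}}\mathrm{Span}_{\mathbb{Q}}\{1,\zeta_q(3),\zeta_q(5),\ldots,\zeta_q(s)\}\geq\frac{\pi+o(1)}{2\sqrt{\pi^2+12}}\,\sqrt{s}.\]
Jouhet and Mosaki~\cite{jm1} and Fischler and Zudilin~\cite{fz} sharpened this estimate, and Jouhet and Mosaki~\cite{jm2} proved a similar one for a $q$-analog of Dirichlet's beta function. To our knowledge the order of magnitude $\sqrt{s}$ has not been improved.

In this paper we pass the square root, and we do so at every algebraic $q$. Our main result (Theorem~\ref{thm:main}) applies to Lambert series whose coefficients run through the solutions of a linear recurrence. It has the following consequences:
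\begin{itemize}
\item for odd $s$, the numbers $1,\zeta_q(3),\ldots,\zeta_q(s)$ span a $\kk$-vector space of dimension at least $s^{2/3}/(44\lambda)-2$ (Corollary~\ref{cor:zeta});
\item a bound of the same order holds for the $q$-analogs of the values $L(k,\psi)$, for any weight $\psi$ and either parity of $k$ (Corollary~\ref{cor:L});
\item for $K$ nonzero points $\rho\in\kk$ that are distinct modulo $q^{\mathbb{Z}}$, the sums $\sum_{n\geq1}1/(q^{-n}-\rho)$ and $1$ span a space of dimension at least $K^{2/3}/(44\lambda)-1$ (Corollary~\ref{cor:log}).
\end{itemize}
We do not prove the expected full independence, and we say nothing about any single value. The constant $44$ has not been optimized, so the older bounds remain better for small $s$.

Our estimates use polynomials that appear in the work of Harman and Hopkins~\cite{hh} on quantum integer-valued polynomials. They interpolate along a geometric progression using $q$-binomial coefficient polynomials, whose values are generating functions for partitions. For $|q|<1$ these values are therefore uniformly bounded, and interpolation gives sharp analytic estimates (Sections~\ref{sec:interp} and~\ref{sec:shift}). We apply the estimates to a sequence $r(n)=\sum_jc_j(n)q^{pjn}$, which takes the place of the hypergeometric series of~\cite{krz}. If our numbers span a small space, Siegel's lemma produces such a sequence for which many Lambert series vanish. A first interpolation shows that $r$ has a long run of zeros that we never imposed (Section~\ref{sec:aux}). A second shows that the run is too long (Section~\ref{sec:main}). Section~\ref{sec:future} lists some open questions.

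\medskip
\noindent{\bf Attribution}: Interpolation at the points $q^n$ was used for arithmetic purposes by Gel'fond~\cite{gelfond}, and the pattern of construction followed by extrapolation is that of the Gel'fond--Schneider method. Replacing explicit hypergeometric series by Siegel's lemma is an idea of Fischler~\cite{fischler}, who used it to get a bound of order $\sqrt{s/\log s}$ for the classical odd zeta values; see~\cite{flsz} for recent work on those values. The reflection with which we separate odd from even values is a form of the well-poised symmetry of~\cite{ballrivoal,krz}.

\section{Quantum interpolation}\label{sec:interp}

For $n\geq0$ define
\[\Omega_n(z):=\prod_{i=1}^{n}\frac{z-q^i}{1-q^i}=\sum_{i=0}^{n}w_{n,i}z^i.\]
Up to a shift and a scalar, this is the $q$-binomial coefficient polynomial $\qbinom{x}{n}$ of~\cite{hh}, written in the variable $z=(q-1)x+1$. Put $\kappa:=\prod_{i\geq1}(1-|q|^i)^{-1}$. For a power series $G(z)=\sum_{m\geq0}g_mz^m$ put $\|G\|_1:=\sum_m|g_m|$.

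\begin{proposition}\label{prop:interp}
If $\|G\|_1<\infty$, then for all $n\geq0$ we have
\[|G(0)|\leq\kappa^2\max_{i\in[0,n]}|G(q^i)|+\kappa\,|q|^{n^2/2}\,\|G\|_1.\]
\end{proposition}

\begin{proof}
We have $\Omega_n(1)=1$ and
\[\Omega_n(q^m)=(-1)^nq^{\binom{n+1}{2}}\qbinom{m-1}{n}_q\qquad\text{for }m\geq1.\]
A nonzero $q$-binomial coefficient is the generating function of the partitions inside a rectangle (see~\cite[\S2]{hh}), so its modulus is at most $\kappa$. Hence
\[\sum_{i=0}^{n}w_{n,i}G(q^i)=\sum_{m\geq0}g_m\Omega_n(q^m)\]
differs from $g_0$ by at most $\kappa|q|^{n^2/2}\|G\|_1$. It remains to note that $\sum_i|w_{n,i}|\leq\prod_{i\geq1}(1+|q|^i)/(1-|q|^i)\leq\kappa^2$.
\end{proof}

In practice we will know that certain moments of a function vanish, rather than that its values are small. The next lemma turns the first kind of information into the second.

\begin{lemma}\label{lem:moments}
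Let $\psi$ be a weight. There is a constant $C$, depending only on $q$, $\psi$ and $p$, with the following property. Let $|\eta|\leq1$ and $\xi_t:=q^{-t}+\eta q^t$. Let $B\geq p$ and $a>2B$ be integers, and let $R(z)=\sum_{m\geq a}R_mz^m$ satisfy $\|R\|_1<\infty$. If
\begin{equation}\label{eq:moments}
\sum_{t\geq0}\psi(t)R(q^t)P(\xi_t)=0
\end{equation}
for every polynomial $P$ of degree at most $2B$, then
\[|R_a|\leq C^B\,|q|^{B^2/(2p)}\,\|R\|_1.\]
\end{lemma}

\begin{proof}
Write $R(z)=z^aG(z)$, so that $|G(z)|\leq\|R\|_1$ for $|z|\leq1$. The series in~(\ref{eq:moments}) converges absolutely because $a>2B$. Put $\delta:=1-|q|$. For distinct $t,u\geq0$ we have $\xi_t-\xi_u=(q^{-t}-q^{-u})(1-\eta q^{t+u})$, and so
\[\delta^2|q|^{-\max(t,u)}\leq|\xi_t-\xi_u|\leq\delta^{-2}|q|^{-\max(t,u)}.\]

Fix $i\in[0,B]$ and take $P(X):=\prod_{u\in[0,2B],\,u\neq i}(X-\xi_u)$. Since
\[\sum_{u\in[0,2B],\,u\neq i}\max(i,u)=2Bi+\binom{2B-i+1}{2}\geq2Bi+\frac{B^2}{2},\]
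we have $|P(\xi_i)|\geq\delta^{4B}|q|^{-2Bi-B^2/2}$. For $t>2B$ we have $|P(\xi_t)|\leq\delta^{-4B}|q|^{-2Bt}$. Only the terms with $t=i$ or $t>2B$ survive in~(\ref{eq:moments}). Therefore
\begin{align*}
|\psi(i)G(q^i)|&\leq\max|\psi|\cdot\delta^{-8B}|q|^{B^2/2}\|R\|_1\sum_{t>2B}|q|^{(a-2B)(t-i)}\\
&\leq\max|\psi|\cdot\delta^{-8B-1}|q|^{B^2/2}\|R\|_1.
\end{align*}

Now choose $i_0\in[0,p-1]$ with $\psi(i_0)\neq0$. Apply Proposition~\ref{prop:interp} to $G(q^{i_0}z)$, with $q^p$ in place of $q$ and with $n:=\lfloor B/p\rfloor-1$. The values that occur are $G(q^i)$ with $i\in[0,B]$ and $\psi(i)=\psi(i_0)$, and we have just bounded these. Since $G(0)=R_a$ and $pn^2/2\geq B^2/(2p)-2B$, the lemma follows.
\end{proof}

\section{Recurrent sequences}\label{sec:shift}

Let $T$ be the \emph{shift operator} on sequences indexed by $\mathbb{Z}$, so that $Tf(n):=f(n+1)$. Call a monic polynomial $\chi\in\kk[X]$ of degree $K\geq1$ \emph{admissible} if each of its complex roots $\rho$ satisfies $|q|<|\rho|\leq1$. We fix such a polynomial and let
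\[V:=\{f\colon\mathbb{Z}\to\kk\ \text{ such that }\chi(T)f=0\}.\]
For example, $\chi=(X-1)^K$ gives the polynomials of degree less than $K$. The values $f(0),\ldots,f(K-1)$ serve as coordinates on $V$, and $\|f\|$ denotes the largest of their moduli. We have $|f(n)|=O((n+1)^K)\|f\|$ for $n\geq0$.

For $f\in V$ put $\widehat f(z):=\sum_{n\geq1}f(n)z^n$, and put $\chi^*(z):=z^K\chi(1/z)$. By the recurrence, $\chi^*(z)\widehat f(z)$ is a polynomial of degree at most $K$ whose coefficients are $\kk$-linear forms in $f$. Since $\chi^*$ has no zeros in $|z|<1$, it follows that $\widehat f(q^t)\in\kk$ for all $t\geq1$. Given a weight $\psi$, the \emph{Lambert series} of $f$ is
\[L(f):=\sum_{t\geq1}\psi(t)\widehat f(q^t)=\sum_{n,t\geq1}\psi(t)f(n)q^{nt}.\]
When $\psi=1$ this is $\sum_{n\geq1}f(n)q^n/(1-q^n)$.

Our second interpolation estimate comes from evaluating $q$-binomial coefficient polynomials at the shift operator.

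\begin{lemma}\label{lem:zeros}
Let $Q:=q^p$. There is a constant $C$, depending only on $Q$ and $\chi$, with the following property. If $M\geq1$ and $f_0,\ldots,f_J\in V$ satisfy
\[\sum_{j=0}^{J}f_j(n)Q^{jn}=0\qquad\text{for all }n\in[0,K(M+1)-1],\]
then $\|f_0\|\leq J\,C^M\,|Q|^{KM^2/2}\max_j\|f_j\|$.
\end{lemma}

\begin{proof}
Let $E(X):=\prod_{i=1}^{M}Q^{iK}\chi(Q^{-i}X)$. This has degree $KM$. It is a scalar multiple of $\prod_\rho\Omega_M(X/\rho)$, formed in base $Q$, where $\rho$ runs over the roots of $\chi$ with multiplicity. The operator $E(T)$ sends the sequence $f(n)Q^{jn}$ to $Q^{jn}\,(E(Q^jT)f)(n)$. If $f\in V$ and $j\in[1,M]$ then $E(Q^jT)f=0$. So the hypothesis gives
\begin{equation}\label{eq:zeros}
(E(T)f_0)(n)=-\sum_{j>M}Q^{jn}\,(E(Q^jT)f_j)(n)\qquad\text{for }n\in[0,K-1].
\end{equation}
The operators $\chi(Q^eT)$ on $V$, for $e\geq1$, have norms bounded by some $C_1$. Hence for $j>M$ the operator $E(Q^jT)$ has norm at most $C_1^M|Q|^{KM(M+1)/2}$.

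On the other hand, each factor $Q^{iK}\chi(Q^{-i}T)=\prod_\rho(T-\rho Q^i)$ of $E(T)$ is invertible on $V$, because the eigenvalues of $T$ have modulus greater than $|q|\geq|\rho Q^i|$. These factors tend to the invertible operator $T^K$ as $i\to\infty$, so their inverses have norms bounded by some $C_2$. Thus $\|f_0\|\leq C_2^M\|E(T)f_0\|$, and~(\ref{eq:zeros}) finishes the proof.
\end{proof}

\section{Heights}\label{sec:heights}

In this section we recall two standard tools; see~\cite{bg} for background. For a place $v$ of $\kk$, let $|\cdot|_v$ extend one of the usual absolute values on $\mathbb{Q}$, and let $d_v$ be the local degree. For a nonzero $x\in\kk^n$ put $\|x\|_v:=\max_i|x_i|_v$ and $h(x):=\frac1d\sum_vd_v\log\|x\|_v$. We drop the subscript $v$ at the place given by $\kk\subseteq\mathbb{C}$. For a linear form $\ell$ with coefficients $\ell_1,\ldots,\ell_n$ we put $h^+(\ell):=h(1,\ell_1,\ldots,\ell_n)$. As usual, the height $h(q)$ of the number $q$ means $h(1,q)$.

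\begin{lemma}[Bombieri--Vaaler 1983~\cite{bv}]\label{lem:siegel}
Let $\ell^{(1)},\ldots,\ell^{(m)}$ be linear forms on $\kk^n$ with $m<n$. They have a common zero $x\in\kk^n\setminus\{0\}$ with
\[h(x)\leq\frac{1}{n-m}\sum_{i=1}^{m}\Bigl(h^+(\ell^{(i)})+\tfrac12\log n\Bigr)+\frac{1}{2d}\log|\mathrm{disc}\,\kk|.\]
\end{lemma}

This is Siegel's lemma as in~\cite[Theorem~2.9.4]{bg}, applied to a maximal independent subset of the forms and combined with Hadamard's inequality. We will pair it with Liouville's inequality in the following form.

\begin{lemma}\label{lem:liouville}
Let $\ell$ be a linear form on $\kk^n$ and let $x\in\kk^n$. If $\ell(x)\neq0$, then
\[\log|\ell(x)|\geq\log\|x\|-d\bigl(h^+(\ell)+h(x)+\log n\bigr).\]
\end{lemma}

\begin{proof}
Let $n_v:=n$ if $v$ is archimedean and $n_v:=1$ otherwise. Each of the numbers $\theta_v:=|\ell(x)|_v/(n_v\|(1,\ell)\|_v\|x\|_v)$ is at most $1$. By the product formula, $\sum_vd_v\log\theta_v=-d(h^+(\ell)+h(x)+\log n)$. So each $\log\theta_v$ is at least this sum, while $|\ell(x)|_v\geq\theta_v\|x\|_v$.
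\end{proof}

Our linear forms will depend on an integer $N\to\infty$ and will have $O(N)$ variables. We say that such a form has \emph{size} $e$ if at every place $v$ its coefficients are bounded by $C_v^N\max(1,|q|_v)^e$. Here the constants $C_v\geq1$ are independent of $N$ and of any running indices, and almost all of them equal $1$. A form of size $e$ satisfies
\begin{equation}\label{eq:size}
h^+(\ell)\leq e\,h(q)+O(N).
\end{equation}
For instance, if $|n|=O(N)$ then $f\mapsto f(n)$ is a form of size $0$ on $V$, since its coefficients are entries of the $n$th power of the fixed invertible matrix of $T$.

\section{An auxiliary sequence}\label{sec:aux}

Fix $\varepsilon\in\{0,1,-1\}$, and put $V_0:=V$. If $\varepsilon\neq0$ we assume that $V$ is stable under the reflection $f(n)\mapsto f(-n)$, and we put
\[V_\varepsilon:=\{f\in V\colon f(-n)=\varepsilon f(n)\text{ for all }n\}.\]
The reader may wish to take $\varepsilon=0$ and $\psi=1$ on a first pass. The quantity we want to bound is
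\[D:=\dim_{\kk}\bigl(\kk+L(V_\varepsilon)\bigr).\]
Choose a basis $\omega_0=1,\omega_1,\ldots,\omega_{D-1}$ of this space, and linear forms $\ell_i\colon V\to\kk$ with $L(f)=\sum_i\ell_i(f)\omega_i$ for $f\in V_\varepsilon$. From now on implied constants may depend on all of these data, and on the parameter $\beta$ below, but not on $N$.

Let $c=(c_1,\ldots,c_N)\in V^N=\kk^{KN}$. Put $c_0:=0$ and $c_{-j}(n):=\varepsilon c_j(-n)$ for $j\in[1,N]$. Thus $c_j\in V$ and $\|c_j\|=O(\|c\|)$ for all $j\in[-N,N]$. With $Q=q^p$ as before, define
\[r(n):=\sum_{j=-N}^{N}c_j(n)Q^{jn}.\]
If $\varepsilon\neq0$ then $r(-n)=\varepsilon r(n)$. In all cases
\begin{equation}\label{eq:growth}
|r(n)|=O\bigl(N(n+1)^K\bigr)\,|q|^{-pNn}\,\|c\|\qquad\text{for }n\geq0.
\end{equation}
So for each integer $b\geq0$ the following series converges absolutely:
\[\sigma_b:=\sum_{u>pN}\psi(u)\sum_{n\geq1}\bigl(r(n+b)+\varepsilon^2r(n-b)\bigr)q^{un}.\]

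\begin{proposition}\label{prop:construct}
Let $\beta>0$ satisfy $4(D+1)\beta<K$, and put $B:=\lfloor\beta N\rfloor$. For all large $N$ there is a nonzero $c\in V^N$ such that
\[r(b)=0\quad\text{and}\quad\sigma_b=0\qquad\text{for all }b\in[0,2B],\]
and such that $h(c)\leq10p^2\beta\,h(q)\,N^2+O(N)$.
\end{proposition}

\begin{proof}
We have $r(n+b)+\varepsilon^2r(n-b)=\sum_jg_{j,b}(n)Q^{jn}$, where
\[g_{j,b}(n):=Q^{jb}c_j(n+b)+\varepsilon^2Q^{-jb}c_j(n-b).\]
Each $g_{j,b}$ lies in $V$. If $\varepsilon\neq0$ then $g_{-j,b}(-n)=\varepsilon g_{j,b}(n)$. So in all cases $g_b:=\sum_jg_{j,b}$ lies in $V_\varepsilon$. Substituting $t=u+pj$ and using the periodicity of $\psi$, we get
\[\sigma_b=\sum_{j=-N}^{N}\ \sum_{t>p(N+j)}\psi(t)\,\widehat g_{j,b}(q^t)=L(g_b)-\tau_b,\]
where
\[\tau_b:=\sum_{j=-N}^{N}\ \sum_{t=1}^{p(N+j)}\psi(t)\,\widehat g_{j,b}(q^t)\in\kk.\]
It is therefore enough to solve, for each $b\in[0,2B]$, the $D+1$ equations
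\[r(b)=0,\qquad\ell_i(g_b)=0\ \text{ for }i\in[1,D-1],\qquad\ell_0(g_b)-\tau_b=0.\]
These are linear in $c$, with coefficients in $\kk$.

After multiplication by $Q^{Nb}$, the first $D$ of these forms have size $2pNb$. We multiply the last one by $Q^{Nb}\prod_{t=1}^{2pN}\chi^*(q^t)$, which is nonzero. Since $\chi^*$ and $\chi^*\widehat g_{j,b}$ are polynomials of degree at most $K$, the result has size
\[2pNb+K\sum_{t=1}^{2pN}t=2pNb+KpN(2pN+1).\]
So the sizes of all our forms add up to
\[\bigl(4(D+1)p\beta^2+4Kp^2\beta\bigr)N^3+O(N^2)\leq5Kp^2\beta N^3+O(N^2).\]
There are $KN$ unknowns, and for large $N$ there are $(D+1)(2B+1)\leq KN/2$ equations. Now apply~(\ref{eq:size}) and Lemma~\ref{lem:siegel}.
\end{proof}

We asked for $r$ to vanish on an interval of length about $2\beta N$. The main point of the paper is that it then vanishes on an interval whose length is quadratic in $\beta$.

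\begin{proposition}\label{prop:extrapolate}
In the situation of Proposition~\ref{prop:construct}, suppose that $\beta>40\lambda p^3$, and put $\alpha:=\beta^2/(8\lambda p^2)$. If $N$ is large enough, then $r(n)=0$ for all integers $n$ with $0\leq n\leq\alpha N$.
\end{proposition}

\begin{proof}
Suppose not, and let $a\geq0$ be least with $r(a)\neq0$. Then $2B<a\leq\alpha N$. Define
\[R(z):=\sum_{m\geq a}r(m)\,q^{(pN+1)m}z^m.\]
By~(\ref{eq:growth}) we have $\|R\|_1=O(N)\|c\|$.

Let $b\in[0,2B]$ and $u>pN$, and write $u=pN+1+t$. Since $r$ vanishes on $[0,a-1]$,
\[\sum_{n\geq1}r(n+b)q^{un}=q^{-ub}R(q^t).\]
If $\varepsilon\neq0$ then $r$ also vanishes on $[-2B,0]$, so that $\sum_{n\geq1}r(n-b)q^{un}=q^{ub}R(q^t)$. The equation $\sigma_b=0$ thus reads
\[\sum_{t\geq0}\psi(t+1)R(q^t)\bigl(q^{-tb}+\varepsilon^2q^{(2pN+2)b}q^{tb}\bigr)=0.\]
Put $\eta:=\varepsilon^2q^{2pN+2}$ and $\xi_t:=q^{-t}+\eta q^t$. For $b=0$ the last factor is a nonzero constant. For $b\geq1$ it equals $q^{-tb}+(\eta q^t)^b$, which is a monic polynomial of degree $b$ in $\xi_t$ with coefficients independent of $t$. So~(\ref{eq:moments}) holds for the weight $t\mapsto\psi(t+1)$, and Lemma~\ref{lem:moments} gives
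\[\log|R_a|\leq\log\|c\|-\frac{\mu\beta^2}{2p}N^2+O(N).\]

On the other hand, $R_a=q^{(pN+1)a}r(a)$ is the nonzero value at $c$ of a linear form of size $(2pN+1)a$. Recall that $d\,h(q)=\lambda\mu$. Lemma~\ref{lem:liouville} gives
\[\log|R_a|\geq\log\|c\|-\lambda\mu\,(2p\alpha+10p^2\beta)N^2-O(N).\]
Comparing the two estimates, and using $2\lambda p\alpha=\beta^2/(4p)$, we find that
\[\frac{\beta^2}{4p}\leq10\lambda p^2\beta+O(1/N).\]
This fails for large $N$, because $\beta>40\lambda p^3$.
\end{proof}

\section{Linear independence of Lambert series}\label{sec:main}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\psi$ be a weight of period $p$, and let $V$ be the space of $\kk$-valued sequences annihilated by an admissible polynomial of degree $K$. Let $W=V$, or, if $V$ is stable under reflection, let $W$ be the subspace of even sequences or the subspace of odd sequences. Then the $\kk$-vector space spanned by $1$ and the numbers
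\[\sum_{n,t\geq1}\psi(t)f(n)q^{nt},\qquad f\in W,\]
has dimension at least $\dfrac{K^{2/3}}{44\lambda p^2}-1$.
\end{theorem}

\begin{proof}
We have $W=V_\varepsilon$ for some $\varepsilon$, and the dimension in question is $D$. Suppose that $D+1<K^{2/3}/(44\lambda p^2)$, and set
\[\beta:=11\lambda p^2K^{1/3}.\]
Then $4(D+1)\beta<K$. Since $D\geq1$ we also have $K^{2/3}>88p^2$, so $K^{1/3}>9p$ and $\beta>40\lambda p^3$. Thus Propositions~\ref{prop:construct} and~\ref{prop:extrapolate} apply. For every large $N$ they give a nonzero $c$ whose sequence $r$ vanishes for $0\leq n\leq\alpha N$, where $\alpha=\beta^2/(8\lambda p^2)$.

Let $j_0\in[-N,N]$ be least with $c_{j_0}\neq0$. Apply Lemma~\ref{lem:zeros} to $f_j:=c_{j_0+j}$, with $J:=N-j_0$ and $M:=\lfloor\alpha N/K\rfloor-1$. We obtain
\[\log\|c_{j_0}\|\leq\log\|c\|-\frac{p\mu\alpha^2}{2K}N^2+O(N).\]
But some coordinate of $c_{j_0}$ is nonzero, and each coordinate is a linear form of size $0$ in $c$. So Lemma~\ref{lem:liouville} gives
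\[\log\|c_{j_0}\|\geq\log\|c\|-10\lambda\mu p^2\beta N^2-O(N).\]
Letting $N\to\infty$ we conclude that $\alpha^2\leq20\lambda pK\beta$, that is, $\beta^3\leq1280\lambda^3p^5K$. This contradicts $\beta^3=1331\lambda^3p^6K$.
\end{proof}

Let us spell out what the theorem says for particular recurrences. For a weight $\psi$ and $k\geq1$ put
\[L_q(k,\psi):=\sum_{n,t\geq1}\psi(t)\,n^{k-1}q^{nt}.\]
This is a $q$-analog of the Dirichlet $L$-value $L(k,\psi)$. It equals $\zeta_q(k)$ when $\psi=1$, and it is the $q$-beta value of~\cite{jm2} when $\psi$ is the nontrivial character modulo $4$.

\begin{corollary}\label{cor:L}
For every weight $\psi$ of period $p$ and every $s\geq1$,
\[\dim_{\kk}\mathrm{Span}_{\kk}\bigl(\{1\}\cup\{L_q(k,\psi)\colon k\in[1,s],\ k\equiv s\bmod2\}\bigr)\geq\frac{s^{2/3}}{44\lambda p^2}-1.\]
\end{corollary}

\begin{proof}
Take $\chi=(X-1)^s$ and $\varepsilon=(-1)^{s-1}$. Then $V_\varepsilon$ is spanned by the monomials $n^{k-1}$ with $k\in[1,s]$ and $k\equiv s\bmod2$.
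\end{proof}

\begin{corollary}\label{cor:zeta}
For every odd $s\geq3$,
\[\dim_{\kk}\mathrm{Span}_{\kk}\{1,\zeta_q(3),\zeta_q(5),\ldots,\zeta_q(s)\}\geq\frac{s^{2/3}}{44\lambda}-2.\]
In particular, if $1/q\in\mathbb{Z}$ then the dimension over $\mathbb{Q}$ is at least $s^{2/3}/44-2$.
\end{corollary}

\begin{proof}
Take $\psi=1$ and $p=1$ in Corollary~\ref{cor:L}, and discard $\zeta_q(1)$.
\end{proof}

Borwein~\cite{borwein} proved that $\sum_{n\geq1}1/(q^{-n}-\rho)$ is irrational when $1/q$ is an integer greater than $1$ and $\rho$ is a nonzero rational number for which the sum is defined. Recurrences with simple roots give a statement about these values of the $q$-logarithm that holds for every $q$.

\begin{corollary}\label{cor:log}
Let $\rho_1,\ldots,\rho_K\in\kk^{\times}\setminus\{q^{-1},q^{-2},\ldots\}$ be distinct modulo $q^{\mathbb{Z}}$. Then $1$ and the numbers
\[\sum_{n\geq1}\frac{1}{q^{-n}-\rho_i},\qquad i\in[1,K],\]
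span a $\kk$-vector space of dimension at least $K^{2/3}/(44\lambda)-1$. In particular, at most $(88\lambda)^{3/2}$ of these sums lie in $\kk$.
\end{corollary}

\begin{proof}
Let $F(\rho):=\sum_{n\geq1}\rho/(q^{-n}-\rho)$. Since $F(\rho)-F(q\rho)=\rho/(q^{-1}-\rho)\in\kk$, we may assume that $|q|<|\rho_i|\leq1$ for all $i$. Then $\chi:=\prod_i(X-\rho_i)$ is admissible, and $V$ is spanned by the sequences $n\mapsto\rho_i^n$. For $\psi=1$ their Lambert series are the numbers $F(\rho_i)$, so Theorem~\ref{thm:main} gives the first claim. For the second, apply the first to those $\rho_i$ whose sums lie in $\kk$.
\end{proof}

The last assertion is in the spirit of the bounds that Bundschuh and Waldschmidt~\cite{bw} obtained for theta series by the Gel'fond--Schneider method.

\section{Open questions and future directions}\label{sec:future}

We close with three problems that our argument leaves untouched.

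\subsection{The exponent}
Can $K^{2/3}$ be replaced by a constant multiple of $K$? Up to constants, our proof uses three inequalities. Siegel's lemma needs $D\beta\ll K$, the extrapolation needs $\alpha\ll\beta^2$, and the final step needs $\alpha^2\gg K\beta$. Together they force $D\ll K^{2/3}$. So a better choice of parameters in this argument can improve the constant $44$ but not the exponent.

\subsection{Transcendence}
Corollary~\ref{cor:zeta} shows that no number field contains all the odd $q$-zeta values. It does not show that any of them is transcendental, because they could be algebraic of growing degree. It would be interesting to rule this out for even one algebraic $q$.

\subsection{Chowla's conjecture}
For each rational $q$, Corollary~\ref{cor:log} bounds the number of classes $\rho\in\mathbb{Q}^\times/q^{\mathbb{Z}}$ at which the $q$-logarithm takes rational values. Chowla's conjecture says that the class of $1$ is never among them. Our method counts the exceptions without locating them, and we expect that there are none.

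\end{document}
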